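\documentclass[11pt]{article}
\usepackage{geometry,booktabs,tabularx,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fB}{\mathfrak B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{\bf Exact Cloaking against Finitely Many Plane Waves\\ by a Lossless Isotropic Multiscale Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every lossless acoustic scatterer can be made exactly invisible to any finite set of plane waves, of one or several frequencies, in every dimension $d\ge2$. The cloak is a real, positive, scalar refractive index of any prescribed finite smoothness. It occupies a prescribed spherical shell, and the scattered waves vanish identically outside it. We also show that no scatterer is determined by the far-field patterns of finitely many incident waves: a real inhomogeneity can be added in an arbitrarily small ball without changing the fields outside that ball. Both results come from a two-stage construction. Thin layers steer finitely many modes, and a local tuning removes the remaining error exactly.
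\end{abstract}

\section{Introduction}

Time-harmonic waves are used to probe inaccessible media in sonar, ultrasound imaging and nondestructive testing. An experiment uses finitely many illuminations, whereas the general uniqueness theorems for inhomogeneous media use infinitely many. This paper concerns the gap between the two. We begin by formulating the problems.

Let $d\ge2$ and $B_R=\{x\in\R^d:|x|<R\}$. Let $D$ be a bounded Lipschitz open set, possibly empty, with $\R^d\setminus\overline D$ connected. Let $n$ be a bounded refractive index with ${\rm Im}\,n\ge0$ and $n=1$ outside a ball. An incident wave $u^{in}$ of wave number $k>0$ produces the total field $u=u^{in}+u^{sc}$, where
\begin{equation}\label{DP}
\Delta u+k^2nu=0\ \text{ in }\R^d\setminus\overline D,\qquad u=0\ \text{ or }\ \partial_{\rm normal}u=0\ \text{ on }\partial D,
\end{equation}
and $u^{sc}$ satisfies the Sommerfeld radiation condition. This problem has a unique solution. By Rellich's lemma, the far-field pattern $u^\infty$ vanishes if and only if $u^{sc}$ vanishes outside a ball; see \cite{CK}. The scatterer $(D,n)$ is called \emph{lossless} if $n$ is real. We write a plane wave as $e^{ip\cdot x}$, with wave vector $p\in\R^d\setminus\{0\}$ and $k=|p|$. We consider an inverse problem and a cloaking problem.
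\begin{description}
\item[(IP):] Do the far-field patterns of finitely many incident waves, each known in all observation directions, determine a real refractive index?
\item[(CP):] Given a lossless scatterer and finitely many plane waves, can one surround the scatterer by a real positive index so that all these far-field patterns vanish identically?
\end{description}
For one wave and a complex index, one may pick a nonvanishing field $u$ and define $n=-\Delta u/(k^2u)$. The difficulty in (IP) and (CP) is that several fields must solve the same equation, with a real coefficient, and must have prescribed Cauchy data.

If all directions of incidence are used at one frequency, the index is uniquely determined \cite{Nachman,Novikov,Bukhgeim}. A medium therefore cannot be invisible from all directions; see also \cite{WH}. Uniqueness with finitely many measurements is known under a priori restrictions, such as a finite-dimensional class of coefficients \cite{AS} or a special geometry \cite{HRV}. In the opposite direction, Devaney \cite{Devaney} constructed media invisible to finitely many plane waves within the Born approximation. Invisibility beyond that approximation is discussed in the optics literature \cite{Hoenders}, where one finds directional cloaks with gain and loss \cite{Gbur}. Media that do not scatter one suitable incident field arise from free boundary problems \cite{KLSS}. Isotropic cloaks acting on all waves are necessarily approximate \cite{GKLU,AKLL}. The closest result known to us is due to Bonnet-Ben Dhia, Chesnel and Nazarov \cite{BCN}. They construct real indices whose exact far-field patterns vanish in finitely many observation directions. Their construction excludes the forward direction. By the optical theorem, vanishing in that direction already forces the whole pattern to vanish. To our knowledge, (IP) and (CP) have remained open for general finite sets of waves.

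We answer (CP) affirmatively and (IP) negatively, with no restriction on the number of waves or on their frequencies. In Theorem \ref{ThC} the scatterer is arbitrary, the cloak lies in any prescribed spherical shell around it, and its index is at least $1-\varepsilon$. In Theorem \ref{ThS} the incident waves are arbitrary, and non-uniqueness is shown to hold at every scatterer.

Our plan loosely resembles the work of Hu, Li, Liu and Sun \cite{HLLS} on locating multiscale elastic bodies. They replace small scatterers by their leading terms and use the phase $e^{i(p-k\hat x)\cdot a}$ that a translation by $a$ imprints on a far-field pattern. They first fit the data by a finite reference class, then subtract this fit, and finally perform a local tuning on what is left. We synthesize a medium rather than identify one. Thin layers, replaced by their leading terms, provide the finite fit. The translation phase lets us act on each incident wave separately. The local tuning is repeated on ever finer scales until the error is zero. No theorem of \cite{HLLS} is needed. We borrow from geometric control theory \cite{JS,Krener,AgS}, from estimates for systems without complex characteristics \cite{Smith}, and from the Nash--Moser treatment of underdetermined equations \cite{Moser,Gromov}. Gluing modulo a finite-dimensional obstruction follows the pattern of \cite{Corvino}.

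Section \ref{SecL} describes and justifies Scheme L, which steers finitely many modes by thin layers. Section \ref{SecT} does the same for the local tuning, Scheme T. Section \ref{SecC} combines them into Scheme C and proves the main theorems. Section \ref{SecR} contains some closing remarks.

\section{Steering finitely many modes by thin layers}\label{SecL}

Fix a finite set $\cK$ of wave numbers. A \emph{family} is a tuple $u=(u_1,\dots,u_N)$ of real functions, with a wave number $k_i\in\cK$ assigned to $u_i$. It is a \emph{solution} for the index $n$ if $\Delta u_i+k_i^2nu_i=0$ for all $i$. It is \emph{free} if this holds with $n=1$. It is \emph{independent} if members with the same wave number are linearly independent. For a solution with real $n$ in a shell, the fluxes
\[
W(u)=\Big(\int_{|x|=r}(u_i\partial_ru_j-u_j\partial_ru_i)\,ds\Big)_{i<j,\ k_i=k_j}
\]
do not depend on $r$. We call $u$ \emph{flux-free} if $W(u)=0$.

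Put $t=\log|x|$, $U=|x|^{(d-2)/2}u$ and $q=|x|^2n$. For wave number $k$ the equation becomes
\begin{equation}\label{cyl}
U_{tt}=(\Lambda-\kappa q)U,\qquad \kappa=k^2.
\end{equation}
Here $\Lambda$ acts on spherical harmonics of degree $l$ as multiplication by $\lambda_l=(l+\frac{d-2}2)^2$. Let $\Pi_l$ be the orthogonal projection onto these harmonics. For a real function $a$ on $\mathbb S^{d-1}$ and a Cauchy pair $z=(U,U')$, set
\[
\|a\|_\sigma^2=\sum_le^{2\sigma l}\|\Pi_la\|_{L^2}^2,\qquad
\|z\|_\sigma^2=\sum_le^{2\sigma l}\big((l+1)^2\|\Pi_lU\|_{L^2}^2+\|\Pi_lU'\|_{L^2}^2\big).
\]
Let $\cO$ be the Fr\'echet space of functions with all norms $\|a\|_\sigma$ finite. It contains the restrictions of real entire functions to spheres.

Multiplication by a harmonic of degree $m$ changes the degree by at most $m$. Hence $\|aU\|_\sigma\le C\|a\|_{\sigma+1}\|U\|_\sigma$ for $\sigma\ge0$. For $q=0$, the propagator of \eqref{cyl} has norm at most $e^{(l+1)|t|}$ in degree $l$. So, for $q$ piecewise continuous with values in $\cO$, iteration of Duhamel's formula solves the Cauchy problem uniquely, in either direction, and
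\begin{equation}\label{cauchy}
\|z(t)\|_{\sigma-|t|}\le\exp\Big(|t|+C\Big|\int_0^t\|q\|_{\sigma+1}\,dt'\Big|\Big)\|z(0)\|_\sigma,\qquad\sigma\ge|t|.
\end{equation}
The same series shows that the solution depends analytically on $q\in L^1(dt;\cO)$.

\subsection{Description of Scheme L}

Let $Y_M$ be the finite-dimensional space of free families in $\R^d\setminus\{0\}$ that contain only harmonics of degree at most $M$. Let $\cM_M\subset Y_M$ be the set of independent flux-free families. The map $W$ is a submersion at every independent family, so $\cM_M$ is a manifold.

\begin{thm}\label{ThL}
Let $b^-,b^+\in\cM_M$ and $0<r_-<r_+$. There are a closed ball $\fB$ about the origin and a chart $\fB\ni s\mapsto b(s)$ of $\cM_M$, with $b(0)=b^+$, that have the following property. For all $\sigma,\eta>0$ there are smooth indices $n_s\ge1$, $s\in\fB$, with $n_s-1$ supported in $\{r_-<|x|<r_+\}$, such that the solution equal to $b^-$ for $|x|\le r_-$ equals
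\[
b(s)+\fe(s)\qquad\text{for }|x|\ge r_+.
\]
The Cauchy data of the free family $\fe(s)$ at $r_+$ lie in $\cO^2$, depend continuously on $s$, and have $\|\cdot\|_\sigma$-norm at most $\eta$. The same holds with the two sides of the shell exchanged.
\end{thm}

\begin{rem}
The indices $n_s$ are smooth functions of $t$ with values in $\cO$, so \eqref{cauchy} applies to them. The parameter $s$ will be used in Section \ref{SecC} to obtain an exact match.
\end{rem}

\noindent\begin{tabularx}{\textwidth}{>{\bfseries}lX}
\toprule
Scheme L & Steering $b^-$ towards $b^+$.\\ \midrule
Step 1 & Choose a symplectic map that takes the Cauchy data of $b^-$ to those of $b^+$.\\ \midrule
Step 2 & Factor it into maps acting degree by degree and shears by polynomials.\\ \midrule
Step 3 & Realize the factors by thin layers, choosing the last layer first.\\
\bottomrule
\end{tabularx}

\subsection{Proof of Theorem \ref{ThL}}

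Fix $q_0>0$. A \emph{control} is a function $q\ge q_0$ on a bounded $t$-interval which is piecewise constant in $t$ and whose values are polynomials on the sphere. It acts on Cauchy pairs through one propagator for each $k\in\cK$. It is \emph{radial} if it depends on $t$ only. Write
\[
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad F=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad L(T)(U,U')=(U,U'+TU).
\]
Let $a>0$ be a polynomial, and take $q=a/w$ on an interval of length $w$. Passing to the limit term by term in the Duhamel series shows that, on $\cO^2$,
\begin{equation}\label{thin}
\text{the propagator tends strongly to }L(-\kappa a)\text{ as }w\to0.
\end{equation}
This is the leading term of a thin layer.

\begin{lem}\label{radial}
Every element of $G=\prod_{k\in\cK,\,l\le M}SL_2(\R)$ is a limit of propagators of radial controls whose lengths tend to zero.
\end{lem}

\begin{proof}
Such limits form a closed semigroup $\cS\subset G$. We regard $\kappa=k^2$ and $\lambda=\lambda_l$ as functions of the factor.

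First consider $G_0=\prod_{k\in\cK}SL_2(\R)$ and the semigroup $\Sigma$ generated by the elements $\exp(\tau(E-c\kappa F))$ with $\tau,c>0$. The numbers $\kappa$ are distinct and nonzero, so by Vandermonde's determinant $E$ and $\kappa F$ generate the Lie algebra of $G_0$. Each flow $\exp(\tau(E-c\kappa F))$ is relatively compact. Thus $\overline\Sigma$ contains the flows for negative times as well, and $\overline\Sigma=G_0$. Krener's theorem \cite{Krener} states that, for vector fields generating the Lie algebra, some finite composition of their flows is a local diffeomorphism in the time variables at some positive times. Multiply this composition by a suitable element of the dense set $\Sigma$. We find that every point of $G_0$ has a neighborhood whose elements are such compositions with bounded times and with $c$ in a fixed finite set.

Now put $t=w\tau$ and $q=\tilde q(\tau)/w^2$. In the variables $(U,wU_t)$, equation \eqref{cyl} reads $U_{\tau\tau}=(w^2\lambda-\kappa\tilde q)U$. Let $\alpha\ne0$ and $\gamma$ be arbitrary functions of $k$. By the preceding paragraph we can choose uniformly bounded $\tilde q$, bounded away from zero, for which the propagator is
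\[
\begin{pmatrix}\alpha&0\\ \gamma w&\alpha^{-1}\end{pmatrix}+O(w^2).
\]
Return to $(U,U_t)$ and let $w\to0$. It follows that $\cS$ contains all lower triangular elements that are independent of $l$.

The control $q=q_0$ of length $w$ has the propagator $I+w(E+(\lambda-\kappa q_0)F)+O(w^2)$. Conjugate it by ${\rm diag}(\alpha,\alpha^{-1})$ with $\alpha^{\pm2}=c/w$, and let $w\to0$. This gives $I+cE\in\cS$ and $L(c\lambda)\in\cS$ for all $c>0$.

For small $c\ge0$, the element $(I+E)L(c\lambda-1)$ has trace $1+c\lambda\in[1,2)$ in every factor. Its powers are relatively compact, so its inverse lies in $\cS$. Taking $c=0$ gives $I-E\in\cS$, and small $c>0$ then gives $L(-c\lambda)\in\cS$. Hence $\cS$ contains the one-parameter groups generated by $E$, by $\lambda F$, and by $F$ at any single wave number. The $\lambda_l$ are distinct, so these elements generate the Lie algebra of $G$. Therefore $\cS=G$.
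\end{proof}

Let $Z_M$ be the symplectic space of Cauchy pairs of degree at most $M$, and put $G_M=\prod_{k\in\cK}Sp(Z_M)$.

\begin{lem}\label{sympl}
For every $g\in G_M$ there are controls, with lengths tending to zero, whose propagators applied to any $z\in Z_M$ converge to $gz$ in $\cO^2$.
\end{lem}

\begin{proof}
Consider linear maps of $\bigcup_{M'}Z_{M'}$ into itself, one for each $k$. Call such a map \emph{admissible} if it can be approximated in the stated way on every $Z_{M'}$. A product $gg'$ of admissible maps is admissible. Indeed, first fix a control that approximates $g$ on $g'Z_{M'}$. Its propagator is continuous on $\cO^2$, so a sufficiently accurate control for $g'$ can be placed before it.

By Lemma \ref{radial}, every map acting by an element of $SL_2(\R)$ for each pair $(k,l)$ is admissible. We call these maps radial. Together with \eqref{thin}, this shows that $L(\kappa a)$ is admissible for every real polynomial $a$.

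Let $j$ be the radial map equal to $-I$ in degree zero at one chosen wave number, and to $I$ elsewhere. Then $L(\kappa a)\,j\,L(-\kappa a)\,j$ is the identity at the other wave numbers. At the chosen one it equals
\[
L\big(2\kappa(\Pi_0a+a\Pi_0)-4\kappa\,\Pi_0a\Pi_0\big).
\]
The last term can be removed by a radial map. So $L(\Pi_0a+a\Pi_0)$, acting at one wave number only, is admissible. It preserves $Z_M$ if $\deg a\le M$.

Take canonical coordinates $(x_\alpha,\xi_\alpha)$ on $Z_M$ from an orthonormal basis of harmonics, with $\alpha=0$ for the constant. We have obtained the Hamiltonian flows of all $x_0x_\alpha$. Radial maps give the flows of all quadratic forms in $(x_0,\xi_0)$. Conjugation by radial rotations gives the flows of $x_0\ell$ and $\xi_0\ell$ for every coordinate $\ell$ with $\alpha\ne0$. Since
\[
\{x_0\ell,\xi_0\ell'\}=\pm\ell\ell'+\{\ell,\ell'\}x_0\xi_0,
\]
these Hamiltonians generate all quadratic forms. Their flows therefore generate the connected group $Sp(Z_M)$.
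\end{proof}

\begin{proof}[Proof of Theorem \ref{ThL}]
Identify free families with their Cauchy data at $r_-$. By Witt's theorem, $G_M$ acts transitively on $\cM_M$. The conjugates of $\kappa F$ span an ideal with a nonzero projection on each simple factor, so they span the Lie algebra of $G_M$. With $m=\dim\cM_M$, we can therefore choose $\gamma_1,\dots,\gamma_m\in G_M$ such that
\[
b(s)=\prod_{i=1}^m\big(\gamma_iL(-\kappa s_i)\gamma_i^{-1}\big)\,b^+
\]
is a chart on a small ball $\fB$ of radius at most $1/2$. For suitable fixed $g_0,\dots,g_m\in G_M$ we may rewrite this as
\[
b(s)=g_mL(-\kappa(1+s_m))\,g_{m-1}\cdots g_1L(-\kappa(1+s_1))\,g_0\,b^-.
\]

Take $q_0=r_+^2$. Approximate the factors from left to right, using Lemma \ref{sympl} for the $g_i$ and \eqref{thin} for the shears. At each stage the propagators already chosen are equicontinuous in $s$, and the exact intermediate states form a bounded subset of $Z_M$. The approximation is thus uniform in $s$. The resulting control is continuous in $s$, has break points independent of $s$, and is as short as we wish.

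Start this control at $r_-$ and put $n=1$ after it. Then $n\ge1$. Finally, multiply $n-1$ by a smooth cutoff in $t$ that vanishes near the break points and end points. This changes $q$ arbitrarily little in $L^1(dt;\cO)$, uniformly in $s$. The version with the sides exchanged follows by reversing $t$.
\end{proof}

\section{Removing the error by local tuning}\label{SecT}

\subsection{Description of Scheme T}

We call $\zeta\in\C^d\setminus\{0\}$ a \emph{null vector} if $\zeta\cdot\zeta=0$.

\begin{defn}\label{nondeg}
A free family $u$ is \emph{nondegenerate} on a sphere if, for each point $x$ of the sphere, each null vector $\zeta$ and each $c\in\C^N\setminus\{0\}$, there is $m\ge0$ with
\[
(\zeta\cdot\nabla)^m\sum_ic_iu_i(x)\ne0 .
\]
\end{defn}

By compactness one may take $m\le K$ for a fixed $K$. The condition is therefore open in $u$, and it holds in a thin closed shell around the sphere. It implies that $u$ is independent.

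\begin{thm}\label{ThT}
Let $u$ be a free family near the sphere $|x|=\rho$, nondegenerate on it. Let $A=\{||x|-\rho|\le a\}$ with $a$ sufficiently small, and let $\Gamma,\Gamma'$ be its two boundary spheres, in either order. There is $M_0$ with the following property.

For all $\nu\ge2$ and $\varepsilon>0$, there are a neighborhood $\mathcal U$ of $u$ among the free families in $C^\infty(A)$ and a continuous map $y:\mathcal U\to Y_{M_0}$ with $|y|\le\varepsilon$. For each $v\in\mathcal U$ there are a real index $n\in C^\nu(A)$, with $|n-1|\le\varepsilon$ and $n=1$ near $\partial A$, and a solution for $n$ which equals $u$ near $\Gamma$ and $v+y(v)$ near $\Gamma'$.
\end{thm}

\begin{rem}
The correction $y(v)$ contains only boundedly many modes. It absorbs the finite-dimensional obstruction to gluing, which includes conservation of the fluxes.
\end{rem}

\noindent\begin{tabularx}{\textwidth}{>{\bfseries}lX}
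\toprule
Scheme T & Joining $u$ to a nearby family $v$.\\ \midrule
Step 1 & Interpolate between $u$ and $v$ with a cutoff, and compute the residual.\\ \midrule
Step 2 & Cancel it to first order by a smoothed change of the index and a change of $y$.\\ \midrule
Step 3 & Enlarge the support slightly, refine the smoothing scale, and repeat Step 2.\\
\bottomrule
\end{tabularx}

\subsection{Proof of Theorem \ref{ThT}}

Write $A(\beta)=\{||x|-\rho|\le\beta\}$. Take $a$ so small that $u$ is nondegenerate throughout $A$ and the first Dirichlet eigenvalue of $A$ exceeds $4\max k_i^2$. Fix a smooth radial function $\chi$, equal to $0$ near $\Gamma$ and to $1$ near $\Gamma'$, with $\nabla\chi$ supported in the interior of $A(a/3)$.

For a smooth family $\tilde u$ and a smooth real index $n$, put
\[
(\cL w)_i=\Delta w_i+k_i^2nw_i,\qquad h=\sum_ik_i^2\tilde u_iw_i,\qquad \pi(w)y=\int w\cdot\cL(\chi y)\,dx\quad(y\in Y_{M_0}).
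\]
We do not assume that $\tilde u$ is a solution. Note that $\cL(\chi y)$ is supported in the union of the supports of $\nabla\chi$ and $n-1$.

\begin{lem}\label{est}
There are $\nu_0,M_0,\varepsilon_1$ and $C$ such that the following holds. Let $a/3\le\beta\le2a/3$ and ${\rm supp}(n-1)\subset A(\beta)$, and suppose that $\|\tilde u-u\|_{C^{\nu_0}(A)}+\|n-1\|_{C^{\nu_0}(A)}\le\varepsilon_1$. If $\cL w=0$ near $A(\beta)$, then
\[
\|w\|_{C^0(A(\beta))}\le C\big(\|h\|_{C^{\nu_0}(A(\beta))}+|\pi(w)|\big).
\]
\end{lem}

\begin{proof}
Apply $\Delta/2$ repeatedly to $h$, each time replacing $\Delta w_i$ by $-k_i^2nw_i$. By induction,
\begin{equation}\label{constr}
(\Delta/2)^mh=\sum_ik_i^2\,\nabla^m\tilde u_i\cdot\nabla^mw_i+R_mw,\qquad 0\le m\le K.
\end{equation}
The dot denotes full contraction. The operator $R_m$ has order less than $m$, and its coefficients are polynomials in the derivatives of $\tilde u$ and $n$ of order at most $2m$.

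Consider the system formed by $\cL w=0$ and \eqref{constr}. For $\tilde u=u$, its principal symbol at $(x,\zeta)$ sends $c\in\C^N$ to
\[
(\zeta\cdot\zeta)\,c\qquad\text{and}\qquad\sum_ik_i^2c_i(\zeta\cdot\nabla)^mu_i(x),\quad0\le m\le K.
\]
By nondegeneracy, it is injective for every complex $\zeta\ne0$. By the Nullstellensatz, its rows generate all vector polynomials in $\zeta$ that are homogeneous of degree $J$, once $J$ is large. For a fixed $J$ this is an open condition on the coefficients. So one $J\ge K+2$ serves for all $x\in A$ and all $\tilde u$ near $u$. Differentiating the equations up to order $J$ in $w$, we obtain, with $\nu_0=J+K$,
\begin{equation}\label{point}
|\nabla^Jw(x)|\le C\Big(\sum_{j<J}|\nabla^jw(x)|+\sum_{j\le\nu_0}|\nabla^jh(x)|\Big).
\end{equation}

Take first $(\tilde u,n)=(u,1)$. By \eqref{point} and Gronwall's inequality, a free family with $h=0$ in the interior of $A(a/3)$ is determined by a finite jet at one point. These families therefore form a finite-dimensional space. Put $\pi_0(w)y=\int w\cdot[\Delta,\chi]y\,dx$. For free $w$ this is, up to sign, the sum of the fluxes between $w_i$ and $y_i$. It vanishes for $y$ of all degrees only if $w=0$. Choose $M_0$ so that $\pi_0$ is injective on that finite-dimensional space.

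We claim that, for small $\varepsilon_1$,
\[
\|w\|_{C^J(A(a/3))}\le C\big(\|h\|_{C^{\nu_0}(A(a/3))}+|\pi_0(w)|\big).
\]
Otherwise there is a sequence with $(\tilde u,n)\to(u,1)$ for which the left side is $1$ while $h$ and $\pi_0(w)$ tend to zero. A subsequence converges in $C^{J-1}$, and the limit is nonzero by \eqref{point}. The limit is free and has $h=0$ and $\pi_0=0$, which contradicts the choice of $M_0$.

Gronwall's inequality along radii extends the estimate to $A(\beta)$. Finally, $|\pi(w)-\pi_0(w)|\le C\varepsilon_1\|w\|_{C^0(A(\beta))}$, and this term can be absorbed.
\end{proof}

We may assume that $\nu\ge\nu_0+1$ and $\varepsilon_1\le1$. In what follows, $k^2\dot n\tilde u$ denotes the family $(k_i^2\dot n\tilde u_i)_i$.

\begin{lem}\label{lin}
There are $B$ and $C$ with the following property. Let $(\tilde u,n,\beta)$ be as in Lemma \ref{est}, with the smallness condition holding in $C^\nu(A)$. Let $f$ be smooth and supported in $A(\beta)$, with $\|f\|_{C^\nu}\le\tau$, where $\tau>0$. Let $0<\eta\le\delta/4$ and $\beta+\delta\le2a/3$. Then there are smooth real $\dot u,\dot n$ supported in $A(\beta+\delta)$, and $\dot y\in Y_{M_0}$, such that
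\begin{align}
\|\dot u\|_{C^\nu}+\|\dot n\|_{C^\nu}+|\dot y|&<C\delta^{-B}\eta^{-B}\tau,\label{l1}\\
\|f+\cL(\dot u+\chi\dot y)+k^2\dot n\tilde u\|_{C^\nu}&<C\delta^{-B}\eta\,\tau.\label{l2}
\end{align}
\end{lem}

\begin{proof}
By Lemma \ref{est} and the Hahn--Banach theorem, there are $\dot y$ and a real distribution $\mu$ of order at most $\nu_0$, supported in $A(\beta)$, both of norm at most $C\tau$, such that
\[
\int f\cdot w+\pi(w)\dot y+\langle\mu,h\rangle=0\qquad\text{whenever }\cL w=0\text{ near }A(\beta).
\]
Let $\dot n$ be the mollification of $\mu$ at scale $\eta$, and put $f_1=f+\cL(\chi\dot y)+k^2\dot n\tilde u$. Then $\dot n$ and $f_1$ are supported in $A(\beta+\delta/4)$, and their $C^\nu$ norms are at most $C\eta^{-B}\tau$. The exponent $B$ may increase from line to line.

Suppose that $\cL w=0$ in the interior of $A(\beta+\delta/2)$. Then $\int f_1\cdot w$ equals $\mu$ applied to the difference between $h$ and its mollification. Interior elliptic estimates give
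\begin{equation}\label{pair}
\Big|\int f_1\cdot w\Big|\le C\tau\eta\,\|h\|_{C^{\nu_0+1}(A(\beta+\delta/4))}\le C\tau\eta\,\delta^{-B}\|w\|_{L^2(A)}.
\end{equation}

Solve $\cL z=-f_1$ in $A$ with $z=0$ on $\partial A$. This problem is uniformly coercive, so $\|z\|_{C^\nu}\le C\eta^{-B}\tau$. Apply \eqref{pair} to the solution $w$ of the same Dirichlet problem with a smooth source supported outside $A(\beta+\delta/2)$. By symmetry of $\cL$ and duality,
\[
\|z\|_{L^2(A\setminus A(\beta+\delta/2))}\le C\tau\eta\,\delta^{-B}.
\]
Since $\cL z=0$ in this region, the same bound, with a larger $B$, holds for the $C^{\nu+1}$ norm of $z$ on $A(\beta+\delta)\setminus A(\beta+3\delta/4)$.

Take a cutoff $\vartheta$ equal to $1$ on $A(\beta+3\delta/4)$ and supported in $A(\beta+\delta)$, with $|\nabla^j\vartheta|\le C_j\delta^{-j}$. Put $\dot u=\vartheta z$. The function in \eqref{l2} is then $[\Delta,\vartheta]z$, and both estimates follow.
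\end{proof}

\begin{proof}[Proof of Theorem \ref{ThT}]
Start from $\tilde u_0=u+\chi(v-u)$, $n_0=1$ and $\beta_0=a/3$. The residual is $f_0=[\Delta,\chi](v-u)$. Put
\[
\gamma=\frac1{2B+1},\quad\tau_{m+1}=\tau_m^{1+\gamma/2},\quad\eta_m=\tau_m^\gamma,\quad\delta_m=\frac{a}{3\cdot2^{m+1}},\quad\beta_{m+1}=\beta_m+\delta_m.
\]
Here $\tau_0$ is small, and $\mathcal U$ is chosen so that $\|f_0\|_{C^\nu}\le\tau_0$ and $\|\tilde u_0-u\|_{C^\nu}\le\tau_0$.

Suppose that the residual $f_m=(\Delta+k^2n_m)\tilde u_m$ is supported in $A(\beta_m)$ and has $C^\nu$ norm at most $\tau_m$. Apply Lemma \ref{lin} and set
\[
\tilde u_{m+1}=\tilde u_m+\dot u+\chi\dot y,\qquad n_{m+1}=n_m+\dot n.
\]
The new residual is the function in \eqref{l2} plus $k^2\dot n(\dot u+\chi\dot y)$. It is supported in $A(\beta_{m+1})$, and
\[
\|f_{m+1}\|_{C^\nu}\le C\delta_m^{-2B}\big(\eta_m\tau_m+\eta_m^{-2B}\tau_m^2\big)=2C\delta_m^{-2B}\tau_m^{1+\gamma}.
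\]
The numbers $\tau_m$ decay doubly exponentially. For small $\tau_0$, the right side is therefore at most $\tau_{m+1}$, and $\eta_m\le\delta_m/4$, for all $m$.

By \eqref{l1}, the increments have total size at most $C\sum_m\delta_m^{-B}\tau_m^{1/2}$. This tends to zero with $\tau_0$. So the hypotheses of Lemma \ref{lin} persist, and the iteration converges in $C^\nu$. The limit is the required solution, and $y(v)$ is the sum of the $\dot y$.

It remains to arrange continuity in $v$. The inequalities \eqref{l1} and \eqref{l2} are convex in $(\dot u,\dot n,\dot y)$. For fixed smooth increments they are open in $(\tilde u,n,f)\in C^\nu$. A partition of unity on the metrizable space $\mathcal U$ thus gives, at each step, increments that depend continuously on $v$. The convergence is uniform in $v$, so $y$ is continuous.
\end{proof}

\section{Cloaking extended and small scatterers}\label{SecC}

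\subsection{Description of Scheme C}

Our first main result solves (CP).

\begin{thm}\label{ThC}
Let $0<R_1<R_2$. Let $(D,n_0)$ be a lossless scatterer with $\overline D\subset B_{R_1}$ and $n_0=1$ outside $B_{R_1}$. Let $p_1,\dots,p_{N_0}\in\R^d\setminus\{0\}$, $\nu\in\N$ and $\varepsilon>0$. There is a real function $n_c\in C^\nu(\R^d)$, with
\[
n_c\ge1-\varepsilon,\qquad{\rm supp}(n_c-1)\subset\{R_1<|x|<R_2\},
\]
such that the total fields of the scatterer $(D,n_0+n_c-1)$ satisfy
\[
u(x;p_j)=e^{ip_j\cdot x}\qquad\text{for }|x|\ge R_2,\quad j=1,\dots,N_0.
\]
One can also achieve $\|u(\cdot\,;p_j)\|_{L^2(B_{R_1}\setminus D)}\le\varepsilon$ for all $j$.
\end{thm}

\begin{rem}
By conservation of energy, a scatterer that absorbs part of the wave cannot be hidden by a lossless cloak. However, $D$ may be a sound-soft or sound-hard ball, and whatever it encloses is then hidden too.
\end{rem}

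The second main result allows arbitrary waves.

\begin{thm}\label{ThS}
Let $u_1,\dots,u_{N_0}$ be complex solutions of $\Delta u_j+k_j^2u_j=0$ near a point $x_0$, with $k_j>0$, and let $\nu\in\N$. For every sufficiently small $\rho>0$ there is a real $n\in C^\nu(\R^d)$, with $n\ge1$, $n\not\equiv1$ and ${\rm supp}(n-1)\subset\{|x-x_0|<\rho\}$, such that the equations $\Delta\tilde u_j+k_j^2n\tilde u_j=0$ have solutions near $\{|x-x_0|\le\rho\}$ that agree with $u_j$ for $|x-x_0|\ge\rho$.
\end{thm}

\begin{rem}
Take any scatterer and any finite set of incident waves. Choose $x_0$ outside the scatterer and away from the sources, and let the $u_j$ be the total fields. Theorem \ref{ThS} gives a different scatterer with the same far-field patterns. If the original index is real and positive, so is the new one. Thus (IP) has a negative answer at every medium.
\end{rem}

\noindent\begin{tabularx}{\textwidth}{>{\bfseries}lX}
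\toprule
Scheme C & Constructing the cloak of Theorem \ref{ThC}.\\ \midrule
Step 1 & Add a weak outer layer that makes the incident family nondegenerate.\\ \midrule
Step 2 & Choose a nondegenerate family of solutions for the scatterer.\\ \midrule
Step 3 & Use Scheme T to reduce both families to finitely many modes.\\ \midrule
Step 4 & Connect the two reduced families approximately by Scheme L.\\ \midrule
Step 5 & Tune the outer shell and the parameter $s$ until the match is exact.\\
\bottomrule
\end{tabularx}

\subsection{Proof of Theorems \ref{ThC} and \ref{ThS}}

Throughout we may assume that $\nu\ge2$. The first lemma carries out Steps 3--5.

\begin{lem}\label{join}
Let $u^\pm$ be flux-free free families with the same assigned wave numbers, defined near and nondegenerate on the spheres $|x|=\rho_\pm$, where $\rho_-<\rho_+$. Let $a>0$ be small and let $\varepsilon>0$. In $\{\rho_--a\le|x|\le\rho_++a\}$ there is a real $C^\nu$ index $n\ge1-\varepsilon$, equal to $1$ near the boundary, with a solution that equals $u^-$ near the inner boundary and $u^+$ near the outer one.
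\end{lem}

\begin{proof}
Let $A_\pm$ be the shells of half-width $a$ about the two spheres. Apply Theorem \ref{ThT} in each, with $\Gamma'$ facing the other shell. This gives maps $y^\pm$ and numbers $M_0^\pm$. The truncations $u^\pm_M$ of $u^\pm$ to degrees at most $M$ converge to $u^\pm$ in $C^\infty(A_\pm)$. For a small tolerance in Theorem \ref{ThT} and a large $M\ge M_0^\pm$, the families
\[
b^\pm=u_M^\pm+y^\pm(u_M^\pm)\in Y_M
\]
are therefore defined and independent. They are joined to $u^\pm$ through real indices, so they are flux-free. Thus $b^\pm\in\cM_M$.

For a small free family $\fe$ on $A_+$, put
\[
\hat b(\fe)=u_M^++y^+(u_M^++\fe)\in Y_M.
\]
The map $\hat b$ is continuous and $\hat b(0)=b^+$. Moreover, $\hat b(\fe)+\fe$ can be joined to $u^+$ across $A_+$.

Apply Theorem \ref{ThL} between the two shells. Choose a smooth map $S$, defined near $b^+$ in $Y_M$, with $S(b(s))=s$. Then $(S,W)$ is a local coordinate system. Fix a small convex neighborhood $\mathcal N$ of $b^+$ on which the derivative of $(S,W)$ is close to its value at $b^+$. For all small $\fe$, the map
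\begin{equation}\label{inj}
z\mapsto\big(S(z),W(z+\fe)\big)
\end{equation}
is injective on $\mathcal N$. Shrink $\fB$ so that $b(\fB)\subset\mathcal N$.

Now choose $\sigma$ large and $\eta$ small in Theorem \ref{ThL}. By \eqref{cauchy}, $\fe(s)$ is uniformly small in $C^\infty(A_+)$. Hence $\hat b(\fe(s))\in\mathcal N$, and $s\mapsto S(\hat b(\fe(s)))$ maps $\fB$ continuously into itself. Let $s$ be a fixed point, given by Brouwer's theorem.

The family $b(s)+\fe(s)$ is joined to $b^-$, and $\hat b(\fe(s))+\fe(s)$ is joined to $u^+$. So both are flux-free. The map \eqref{inj}, with $\fe=\fe(s)$, thus takes the same value at $b(s)$ and at $\hat b(\fe(s))$. These two families therefore coincide, and the solutions in $A_-$, in the middle shell and in $A_+$ fit together exactly.
\end{proof}

It remains to produce nondegenerate families. Call a real vector space $\cV$ of free families \emph{rich} on a sphere if, at each point of the sphere and to each finite order, every jet of a free family is the jet of an element of $\cV$.

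\begin{lem}\label{sard}
A rich space $\cV$ has a finite-dimensional subspace $\cV_0$ with the following property. Let $v\mapsto u^v$ be a smooth map from a neighborhood of $0$ in $\cV_0$ to free families near the sphere, whose derivative at $0$ is the inclusion. Then $u^v$ is nondegenerate on the sphere for almost every small $v$.
\end{lem}

\begin{proof}
Let $X$ be the compact manifold of triples $(x,\zeta,c)$ as in Definition \ref{nondeg}, with $|\zeta|=|c|=1$. Fix $K$ with $2K>\dim X$, and put
\[
\Psi(u;x,\zeta,c)=\Big((\zeta\cdot\nabla)^m\sum_ic_iu_i(x)\Big)_{1\le m\le K}\in\C^K.
\]
For $m\ge1$ and $\alpha\in\C$, the polynomial $P(y)={\rm Re}\big(\alpha(\bar\zeta\cdot y)^m\big)$ is real and harmonic, and $P(\zeta)=\alpha/2$. The regular spherical wave centered at $x$ with leading term $P$ has the form $\phi(y\cdot y)P(y)$, where $y$ is the displacement from $x$ and $\phi$ is entire with $\phi(0)=1$. On the line $y=s\zeta$ it equals $\alpha s^m/2$. Using such waves in one member with $c_i\ne0$, we see that $\Psi(\cdot\,;x,\zeta,c)$ maps $\cV$ onto $\C^K$.

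By compactness, a finite-dimensional $\cV_0$ suffices for all points of $X$. For small $v$, the map $(v,x,\zeta,c)\mapsto\Psi(u^v;x,\zeta,c)$ is then a submersion. Its zero set has dimension $\dim\cV_0+\dim X-2K<\dim\cV_0$. Its projection to $\cV_0$ thus has measure zero.
\end{proof}

In three dimensions, two plane waves of equal frequency are proportional along certain complex null lines, so the incident family is in general degenerate. The next lemma repairs this. A weak scatterer translated by $a$ converts the wave vector $p$ into $\theta$ with the phase $e^{i(p-\theta)\cdot a}$. We therefore superpose translates with the opposite phase, and filter out their effect on the other waves by Devaney's product of operators \cite{Devaney}.

\begin{lem}\label{outer}
Let the $2N_0$ vectors $\pm p_j$ be distinct, and let $0<\rho<R_2$ and $\varepsilon>0$. There is a smooth real index $n$, with $|n-1|\le\varepsilon$ and ${\rm supp}(n-1)\subset\{\rho<|x|<R_2\}$, for which the solution equal to $(\cos p_j\cdot x,\ \sin p_j\cdot x)_j$ for $|x|\ge R_2$ is nondegenerate on $|x|=\rho$.
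\end{lem}

\begin{proof}
Put $p_{-j}=-p_j$ and $Q_l=\Delta+2ip_l\cdot\nabla$ for $l=\pm1,\dots,\pm N_0$. These operators commute, $Q_{-l}=\overline{Q_l}$, and
\[
(\Delta+|p_j|^2)(e^{ip_j\cdot x}\varphi)=e^{ip_j\cdot x}Q_j\varphi .
\]
If $|\theta|=|p_j|$, then
\[
Q_le^{i(\theta-p_j)\cdot x}=-2(p_l-p_j)\cdot(\theta-p_j)\,e^{i(\theta-p_j)\cdot x}.
\]
The factor vanishes for $l=j$. It is nonzero for all $l\ne j$ when $\theta$ lies in an open dense subset $\Theta_j$ of the sphere $|\theta|=|p_j|$.

Let $\cV$ consist of the families $({\rm Re}\,v_j,{\rm Im}\,v_j)_j$, where $v_j$ is a finite complex combination of the waves $e^{i\theta\cdot x}$ with $\theta\in\Theta_j$. This space is rich. Indeed, a polynomial vanishing on $\Theta_j$ is divisible by $|\theta|^2-|p_j|^2$. So a combination of derivatives at a point that annihilates these waves annihilates every Helmholtz solution.

Let $\chi$ be smooth and radial, equal to $1$ near $\overline{B_\rho}$ and supported in $B_{R_2}$. Given $v\in\cV$, set
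\[
\psi=2\,{\rm Re}\sum_{j=1}^{N_0}\sum_\theta c_{j\theta}e^{i(\theta-p_j)\cdot x},\qquad
\dot n=-\prod_lQ_l(\chi\psi),\qquad
\dot u_j=|p_j|^2e^{ip_j\cdot x}\prod_{l\ne j}Q_l(\chi\psi).
\]
The function $\dot n$ is real. It is supported where $\nabla\chi$ is, because $\prod_lQ_l\psi=0$. Also,
\[
(\Delta+|p_j|^2)\dot u_j=-|p_j|^2\dot n\,e^{ip_j\cdot x},\qquad\dot u_j=0\ \text{ for }|x|\ge R_2.
\]
Where $\chi=1$, the operator $\prod_{l\ne j}Q_l$ annihilates all terms of $\psi$ except the $c_{j\theta}e^{i(\theta-p_j)\cdot x}$. It multiplies these by nonzero constants. We can thus choose the $c_{j\theta}$, linearly in $v$, so that $\dot u_j=v_j$ there.

The function $\dot n$ is smooth in $t$ with values in $\cO$. So the Cauchy problem for $n=1+\dot n$, with the plane wave data at $R_2$, can be solved inwards. Its solution $u^v$ depends analytically on $v$ in any finite-dimensional subspace. By uniqueness for the linearized Cauchy problem, the derivative at $v=0$ is $v$ near $|x|=\rho$. Lemma \ref{sard} completes the proof.
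\end{proof}

\begin{lem}\label{inner}
Let $(D,n_0)$ be as in Theorem \ref{ThC}, and let $\rho>R_1$. For any assignment of wave numbers, there is a flux-free family of real solutions of \eqref{DP} with $n=n_0$ that is nondegenerate on $|x|=\rho$.
\end{lem}

\begin{proof}
Families of real solutions of \eqref{DP} are flux-free by Green's formula. By Lemma \ref{sard}, it suffices to show that they form a rich space.

Let $\ell$ be a real combination of derivatives at a point $x$, $|x|=\rho$, that annihilates all real solutions with wave number $k$. Since the scatterer is lossless, $\ell$ annihilates the real and imaginary parts of the total fields of all plane waves. Let $G(y,x)$ be the outgoing Green's function of the scatterer. By mixed reciprocity \cite{CK}, the far-field pattern of $\ell_xG(\cdot,x)$ is zero. Rellich's lemma and unique continuation give $\ell_xG(y,x)=0$ for $|y|>R_1$, $y\ne x$.

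Near $x$, the function $G$ differs from the free fundamental solution $\Phi$ by a smooth Helmholtz solution. So $\ell_x\Phi(\cdot,x)$ is the sum of such a solution and a distribution supported at $x$. Applying $\Delta+k^2$ shows that the symbol of $\ell$ is divisible by that of $\Delta+k^2$. Hence $\ell$ annihilates all Helmholtz solutions near $x$, which proves richness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThC}]
Suppose the total field for $p$ equals $e^{ip\cdot x}$ outside $B_{R_2}$. Its complex conjugate is then the total field for $-p$. We may therefore assume that the vectors $\pm p_j$ are distinct.

Choose $R_1<\rho_-<\rho_+<R_2$. Lemma \ref{outer} gives an outer layer and a family $u^+$ that is nondegenerate on $|x|=\rho_+$. It is flux-free because the plane wave family is. Lemma \ref{inner} gives a flux-free family $u^-$, with the same wave numbers, that is nondegenerate on $|x|=\rho_-$. We may multiply $u^-$ by an arbitrarily small nonzero constant.

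Join the two families by Lemma \ref{join}. We obtain an index $n_c$ with the stated properties and real solutions of \eqref{DP} for $n=n_0+n_c-1$. These solutions equal $\cos p_j\cdot x$ and $\sin p_j\cdot x$ outside $B_{R_2}$, and they equal the members of $u^-$ in $B_{R_1}\setminus D$. Combine each pair into a complex solution. By uniqueness for the direct problem, this solution is the total field $u(\cdot\,;p_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThS}]
We may assume that $x_0=0$ and that the $u_j$ are not all zero. For each wave number, take the real span of the real and imaginary parts of the corresponding $u_j$. Choose a basis of it adapted to the order of vanishing at $0$. This gives a family $(w_i)$ whose leading Taylor terms $H_i$, of degrees $m_i$, form an independent family of harmonic polynomials. It suffices to treat $(w_i)$.

Rescale by $x=\rho x'$, so that the index becomes $n'=\rho^2n$. The functions $\rho^{-m_i}w_i(\rho x')$ are solutions for $n'=\rho^2$. As $\rho\to0$ they converge to $H_i$, locally uniformly in $\C^d$. Hence their Cauchy data on $|x'|=1$ converge to those of $H_i$ in every norm $\|\cdot\|_\sigma$. The limit data are independent and flux-free, and they contain finitely many modes.

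Finite sums of regular spherical waves form a rich space on every sphere about the origin. By Lemma \ref{sard}, there are two such families $b$ and $u^-$, both for $n'=1$, that are nondegenerate on $|x'|=1/2$ and $|x'|=1/4$ respectively. Both are flux-free.

Apply Theorem \ref{ThL} inwards, with $s=0$, in the shell $3/4\le|x'|\le1$. It gives a fixed smooth index $n'\ge1$ that carries the limit data to a free family so close to $b$ that it is nondegenerate on $|x'|=1/2$.

Next replace $n'$ by $(1-\vartheta)n'+\vartheta\rho^2$. Here $0\le\vartheta\le1$ is a fixed radial cutoff, equal to $1$ near $|x'|=1$ and supported in a sufficiently thin layer. This changes $q$ little in $L^1(dt;\cO)$, uniformly for $\rho\le1$. Apply \eqref{cauchy} with a fixed large $\sigma$. For all small $\rho$, the actual Cauchy data are then carried to a flux-free family $u^+$ that is nondegenerate on $|x'|=1/2$. Near $|x'|=1$ the solution so obtained coincides with the given one, by uniqueness for the Cauchy problem.

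Join $u^-$ to $u^+$ by Lemma \ref{join}, with $\varepsilon=1/2$, and put $n'=1$ in the remaining inner ball. If $\rho^2\le1/2$, then $n=n'/\rho^2\ge1$ everywhere. Moreover, $n=1$ near $|x|=\rho$ and $n=\rho^{-2}$ near the origin. This is the required index.
\end{proof}

\section{Concluding remarks}\label{SecR}

We have constructed exact, lossless and isotropic cloaks for finitely many plane waves, and we have shown that finitely many far-field patterns never determine a refractive index. By Theorem \ref{ThC}, such data can give no information at all about a lossless scatterer behind a shell of unknown index. The a priori restrictions in uniqueness theorems with finitely many measurements thus cannot simply be dropped. On the other hand, the finiteness of the set of waves is essential, by the uniqueness theorems of \cite{Nachman,Novikov,Bukhgeim}.

The results are existence theorems. They give no upper bound for the index, which is large in the thin layers, and no estimate of the sensitivity to the directions or frequencies. The index is of class $C^\nu$ for any prescribed finite $\nu$; we have not proved that it can be taken in $C^\infty$. For extended scatterers we used plane waves only in Lemma \ref{outer}, and Lemma \ref{join} applies to any nondegenerate flux-free families. Quantitative versions, and extensions to the Maxwell and Lam\'e systems, are left open.

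\end{document}
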